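# Residual level repulsion in the Šeba billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level repulsion caused by a fixed point scatterer in a rectangular billiard fades as the energy $X$ grows. We prove that it survives at spacings of order $1/\ln X$ and find its exact law there, with no hypothesis on the unperturbed spectrum. For a scatterer at the centre, the fraction of perturbed levels whose spacing is at most $S/\ln X$ mean spacings is $\bigl(\sqrt{(S^2-4)_+}+o(1)\bigr)/\ln X$, instead of the Poissonian $S/\ln X$. We obtain the law for every position of the scatterer. It holds in the mean over the side ratio, and for almost every side ratio outside a set of energies of logarithmic density zero. On the scale of the mean spacing, the pair correlation is Poissonian for almost every side ratio.

## 1. Introduction

A rectangle containing a point scatterer, the Šeba billiard [1], is a standard model for the passage from integrable to chaotic spectra. Its level repulsion was computed in [2, 3] for a coupling that does not decrease with energy, with the unperturbed levels treated as independent random variables. For a fixed scatterer, however, the effective coupling at energy $X$ decays like $1/\ln X$. Shigehara [4] and Tudorovskiy, Kuhl and Stöckmann [5] concluded that Poissonian statistics returns at high energy. The argument of [5] rests on a one-pole approximation of the spectral equation and on numerics.

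Rudnick and Ueberschär [6, 7] proved on flat tori that the levels move on average by $O(1/\ln X)$ mean spacings. Hence the perturbed and unperturbed spacing distributions coincide if either exists. For the square torus the Poisson law follows from a conjecture of Hardy–Littlewood type [8]. Level repulsion has been proved on the cubic three-torus by Kurlberg [9] and by Lutsko [10], who also found the limiting law. There the coupling does not decay and the unperturbed levels are integers. We know of no unconditional result on the repulsion in a generic rectangle.

In this paper we determine the spacing statistics on the scale $1/\ln X$, which the estimate of [6] leaves unresolved. The statistics on this scale is not Poissonian. It does not depend on the scattering length, but it does depend on the position of the scatterer. For a rational position it has a hard gap.

Small spacings come from close pairs of unperturbed levels, and such pairs are well understood [11, 12]. The difficulty is that Poissonian pair statistics would allow every close pair to belong to a larger cluster, which would change the answer. We therefore need information on triples. Aistleitner, Blomer and Radziwiłł [13] evaluated the triple correlation on average over all flat tori, a family with two shape parameters. Rectangles have only one, and we prove the required bound for them by a different, elementary method in the Appendix.

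## 2. Spectral equation of the perturbed billiard

Consider a Dirichlet rectangle with sides $d_x=\pi/\sqrt\alpha$ and $d_y=\pi$, where $\alpha$ is irrational. A scatterer of scattering length $\beta>0$ is placed at $\mathbf R=(\eta_1d_x,\eta_2d_y)$, with $0<\eta_1,\eta_2<1$. The unperturbed levels and their weights $d_xd_y\psi_{mn}(\mathbf R)^2$ are

$$\lambda_{mn}=\alpha m^2+n^2,\qquad w_{mn}=4\sin^2(\pi m\eta_1)\sin^2(\pi n\eta_2),\qquad m,n\ge1. \tag{1}$$

The levels are simple, with mean spacing $\sigma=4\sqrt\alpha/\pi$. We usually omit the indices.

We use the description of the scatterer given in [5]. The renormalized Green function $\xi_\beta$ is defined by

$$G(\mathbf r,\mathbf R;k)=\frac1{2\pi}\ln\frac{|\mathbf r-\mathbf R|}{\beta}+\xi_\beta(\mathbf R;k)+o(1),\qquad \mathbf r\to\mathbf R .$$

The perturbed eigenvalues $E_1<E_2<\dots$ are the zeros of $\Phi(k^2)=4\pi\xi_\beta(\mathbf R;k)$. As in [5], the levels with $w=0$, which do not feel the scatterer, are not included among the $E_j$.

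The eigenfunction expansion of $G$ gives

$$\Phi(z)-\Phi(z')=\sigma\sum_\lambda w\left(\frac1{z-\lambda}-\frac1{z'-\lambda}\right). \tag{2}$$

So $\Phi$ decreases between its poles, and zeros and poles alternate. For $\operatorname{Im}k>0$ the method of images gives

$$\Phi(k^2)=2\ln\frac{k\beta}2+2\gamma-i\pi+U(k),\qquad U(k)=-i\pi\sum_{s_1,s_2=0}^1(-1)^{s_1+s_2}{\sum_{m,n\in\mathbb Z}}'H_0^{(1)}(k\ell). \tag{3}$$

Here $\gamma$ is Euler's constant, $\ell^2=4\pi^2[(m-s_1\eta_1)^2/\alpha+(n-s_2\eta_2)^2]$, and the prime omits $\ell=0$.

Throughout we write $L=\ln X$ and $M=\sqrt X$. The number of small spacings is

$$N(X,s)=\#\{j:\ E_j\le X,\ \ E_{j+1}-E_j\le\sigma s/L\}.$$

Let $\mathbb T$ be the closure in $(\mathbb R/\mathbb Z)^2$ of the points $u=(m\eta_1,n\eta_2)$, and let $du$ be its Haar probability measure. By (1) the weight is a function $w(u)$ on $\mathbb T$. Let $p$ be the measure of the set where $w>0$, so that the $E_j$ have density $p/\sigma$. With $w=w(u)$ and $w'=w(u')$, put

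$$F(s)=\iint_{ww'>0}\sqrt{(s^2-4ww')_+}\;du\,du' . \tag{4}$$

The main result is the following.

**Theorem.** *Fix $\beta$, $\eta_1$ and $\eta_2$.*

*(i) For every $s>0$ and every compact interval $J\subset(0,\infty)$,*

$$\frac{\sigma\ln X}{X}\,N(X,s)\longrightarrow F(s)\qquad(X\to\infty) \tag{5}$$

*in $L^1(J,d\alpha)$.*

*(ii) For almost every $\alpha$, the limit (5) holds for all $s>0$ as $X\to\infty$ outside a set $\mathcal X_\alpha\subset[e,\infty)$ with $\int_{\mathcal X_\alpha}dX/(X\ln X)<\infty$. In particular, $\mathcal X_\alpha$ has logarithmic density zero.*

*(iii) For almost every $\alpha$ the pair correlation is Poissonian: for all $s>0$, as $X\to\infty$ without exceptions,*

$$\#\{(i,j):\ i\ne j,\ E_i\le X,\ |E_i-E_j|\le\sigma s\}\sim 2p^2sX/\sigma .$$

Independent levels would give $p^2s$ in place of $F(s)$.

Below, $\langle\cdot\rangle$ denotes the integral over $\alpha\in J$, which we call the mean, and $X$ is large. Constants implied by $O$ and $\ll$ may depend on $J,\beta,\eta_1,\eta_2,s$ and on fixed test functions. The letter $C$ denotes a constant that may change from line to line.

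## 3. Contribution of the images to the renormalized Green function

We first show that $U$ is usually small a short distance above the real axis. Only the final estimate (6) is used later.

Let $M/(2L)\le k\le2M$ and $1/M\le\kappa\le1$. There are $O(Y^2)$ images with $\ell\le Y$. The expansion $H_0^{(1)}(\zeta)=\sqrt{2/(\pi\zeta)}\,e^{i(\zeta-\pi/4)}(1+O(1/|\zeta|))$ therefore gives

$$|U(k+i\kappa)|\ll k^{-1/2}\sum_{s_1,s_2}\Bigl|{\sum_{m,n}}'\ell^{-1/2}e^{-\kappa\ell}e^{ik\ell}\Bigr|+k^{-3/2}\kappa^{-1/2}.$$

Majorizing the interval $|k|\le2M$ by a Fejér kernel, we have for any summable coefficients

$$\int_{-2M}^{2M}\Bigl|\sum c_\ell e^{ik\ell}\Bigr|^2dk\ll M\sum_{|\ell-\ell'|\le1/M}|c_\ell c_{\ell'}| .$$

Fix $s_1,s_2$ and $Y\ge2$. We count the pairs of images with $\ell,\ell'\le Y$ and $|\ell-\ell'|\le1/M$. They satisfy $|A/\alpha+B|\ll r$, where $r=1+Y/M$ and

$$A=(m-m')(m+m'-2s_1\eta_1),\qquad B=(n-n')(n+n'-2s_2\eta_2).$$

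Summing over $m-m'$ shows that $|A|\le Z$ for $O(Y+Z\ln Y)$ pairs $(m,m')$. The same bound holds for $B$.

The range $|A|\le Cr$ thus gives $O(Y^2\ln^2Y)$ pairs of images. If $|A|\asymp Z>Cr$, then $|B|\ll Z$, and $\alpha$ is confined to a set of measure $O(r/Z)$. Summing $(r/Z)(Y+Z\ln Y)^2$ over dyadic $Z\ll Y^2$, we find that the mean number of pairs is $O(rY^2\ln^2Y)$.

A sum over dyadic $Y$ now yields

$$\Bigl\langle\int_{M/(2L)}^{2M}|U(k+i\kappa)|^2dk\Bigr\rangle\ll\frac1\kappa+L\sum_Y Y\Bigl(1+\frac YM\Bigr)e^{-\kappa Y/2}\ln^2Y\ll\frac{L^3}\kappa . \tag{6}$$

## 4. Clusters of unperturbed levels

In this section all levels are $O(X)$, and those of zero weight are included. Let $1/L\le r\le L^8$ and $2\le\Lambda\le L^{10}$. For distinct levels $\lambda=\lambda_{mn}$ and $\lambda'=\lambda_{m'n'}$ we now write

$$A=m^2-m'^2,\qquad B=n'^2-n^2,\qquad\lambda'-\lambda=B-\alpha A .$$

We call the pair *degenerate* if $|A|\le X/\Lambda$.

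Suppose that $|\lambda-\lambda'|\ll r$. The pairs with $|A|\le Cr$ have $|B|\ll r$ and $(A,B)\neq(0,0)$, so there are only $O(ML^C)$ of them. For all other pairs $|B|\asymp|A|$, and $\alpha$ lies in an interval of length $O(r/|A|)$. Factoring $A$ shows that $0<|A|\le Z$ for $O(Z\ln(2+X/Z))$ pairs $(m,m')$. Hence the range $|A|\asymp Z$ contributes $O(rZ\ln^2(2+X/Z))$ to the mean. Summing over dyadic $Z$ we obtain

$$\langle\#\text{ pairs within }O(r)\rangle\ll rX,\qquad\langle\#\text{ degenerate pairs within }O(r)\rangle\ll\Lambda^{-1/2}rX . \tag{7}$$

Next consider three levels $\lambda_i=\alpha m_i^2+n_i^2$ within $4r$ of each other, no two of them degenerate. We call this a *nondegenerate triple*. All the differences $|m_i^2-m_j^2|$ and $|n_i^2-n_j^2|$ with $i\ne j$ are $\gg X/\Lambda$. Column operations give

$$\det(1,\ m_i^2,\ n_i^2)_{i=1}^3=\det(1,\ m_i^2,\ \lambda_i-\lambda_1)_{i=1}^3=O(rX).$$

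By the Proposition in the Appendix, these conditions have $O(\Lambda^CrX^2)$ integer solutions. Each solution confines $\alpha$ to an interval of length $O(r\Lambda/X)$. So for an absolute constant $C_0$,

$$\langle\#\text{ nondegenerate triples within }4r\rangle\ll\Lambda^{C_0}r^2X . \tag{8}$$

We now choose

$$b=\frac1{6C_0+4},\qquad\Lambda=L^{6b},\qquad r_0=L^{-1+b},\qquad D=L^7 .$$

Call a level $\lambda\le X$ *sparse* if, for each $r=2^ir_0\le2D$ with $i\ge0$, the interval $[\lambda-r,\lambda+r]$ contains at most $2r/r_0$ levels. In particular, a sparse level has at most one neighbour within $r_0$.

If this condition fails at the scale $r$, then $\lambda$ lies in an interval $I=[2rk,2rk+4r]$, $k\in\mathbb Z$, containing $n_I>2r/r_0\ge2$ levels. Let $T_I$ and $P_I$ count the ordered nondegenerate triples and the ordered degenerate pairs in $I$. Then

$$n_I(n_I-1)(n_I-2)\le T_I+3n_IP_I,$$

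and therefore $n_I^2\ll T_Ir_0/r+P_I$. We sum over these intervals and use (7) and (8):

$$\Bigl\langle\sum_In_I\Bigr\rangle\le\frac{r_0}r\Bigl\langle\sum_In_I^2\Bigr\rangle\ll X\bigl(\Lambda^{C_0}r_0^2+\Lambda^{-1/2}r_0\bigr)\ll XL^{-1-2b}. \tag{9}$$

There are $O(\ln L)$ scales, so the mean number of levels that are not sparse is $O(XL^{-1-b})$.

Put $k_\lambda=\sqrt{\lambda+iD}$. Call $\lambda$ *regular* if it is sparse, $X/L^2\le\lambda\le X$, and $|U(k_\lambda)|\le1$.

To count the sparse levels in this range that violate the last condition, draw a disc of radius $D/(12M)$ around each $k_\lambda$. The discs lie in the region $M/(2L)\le k\le 2M$, $D/(4M)\le\kappa\le DL/M$. Two discs meet only if $|\lambda-\lambda'|\le D$, so by sparseness each point is covered $O(DL)$ times. Since $|U|^2$ is subharmonic, its average over the disc of a violating level exceeds 1. By (6), the mean number of such levels is

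$$\ll DL\,(M/D)^2L^3\ln L\ll X/L^2 .$$

Let $\mathcal E(X)$ be the number of irregular levels $\lambda\le X$, plus the number of pairs $(\lambda,\lambda')$ with such a $\lambda$ and $0<|\lambda'-\lambda|\le r_0$. If $\lambda$ occurs in two or more of these pairs, they are counted by $\sum n_I^2$ in (9) with $r=r_0$. We conclude that *irregular levels are much rarer than spacings of order $1/L$*:

$$\langle\mathcal E(X)\rangle\ll XL^{-1-b}. \tag{10}$$

## 5. Distribution of close pairs

We need the joint distribution of the distance and the weights of a close pair. We use the Dirichlet polynomial method of [14, 15], adding a character to follow the weights.

Let $\mathcal L$ stand for either $1$ or $L$, and put $t=\mathcal L(\lambda'-\lambda)/\sigma$. For a function $f$ on $[0,\infty)\times\mathbb R\times\mathbb T^2$ define

$$\mu_X(f)=\frac{\sigma\mathcal L}X\sum_{\lambda\ne\lambda'}f(\lambda/X,t,u,u').$$

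First take $f=V(\lambda/X)W(t)\chi(u,u')$, where $V,W$ are smooth with compact support and $\chi$ is a character. In terms of $q=(m,m',n,n')$ we have $\chi=e^{2\pi i\vartheta\cdot q}$, and $\chi$ is trivial exactly when $\vartheta\in\mathbb Z^4$.

We compare the sum with $0$ if $\chi\neq1$, and with the integral over $q\in\mathbb R_+^4$ if $\chi=1$. The region $\alpha m^2+n^2\le E$ of the quadrant has area $E/\sigma$. So the normalized integral equals $\int_0^\infty V\int W+O(L/X)$. The bounds (7) hold for volumes as well, by the same calculation.

Cut the range of $q$ into cubes of side $\lfloor ML^{-20}\rfloor$, and cut $J$ into intervals of length $\asymp L^{-10}$. Discard the cubes on which $|A|\le XL^{-10}$ somewhere. On each remaining cube and interval, replace $V$ by a constant and $t$ by

$$T\,[\ln(B/A)-y],\qquad y=\ln\alpha,$$

where $T$ is the value of $\mathcal L\alpha A/\sigma$ at the centre. Only cubes with $B/A\asymp1$ contribute, and $XL^{-10}\ll|T|\ll XL$. The replacement changes each contributing term by $O(L^{-10})$. By (7), these steps change $\mu_X(f)$, and the corresponding integral, by $O(L^{-5})$ in the mean.

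For one cube, let $S(y)$ be the difference between $\sum_q\chi\,W(T[\ln(B/A)-y])$ and its comparison term. Plancherel's formula gives

$$\int|S(y)|^2dy\ll T^{-2}\int|\widehat W(\tau/T)|^2\,|Z(\tau)-Z_0(\tau)|^2d\tau,\qquad Z(\tau)=\sum_q\chi\,(B/A)^{i\tau}. \tag{11}$$

Here $Z_0=\int(B/A)^{i\tau}dq$ if $\chi=1$, and $Z_0=0$ otherwise.

For $|\tau|\le M^{1/10}$ we have $Z-Z_0\ll M^3(1+|\tau|)L^C$. For $\chi=1$ this is the error of a Riemann sum. For $\chi\ne1$ it follows from summation by parts in a variable of nonintegral frequency. The range $|\tau|>M^{5/2}$ is negligible because $\widehat W$ decays rapidly.

In the remaining range, integration by parts in the larger of $m,m'$ gives $Z_0\ll M^4L^C/|\tau|$. The sum factors as $Z=Z_1Z_2$, with $Z_1$ over $(m,m')$ and $Z_2$ over $(n,n')$. The third derivative of $\ln|A|$ in the larger of $m,m'$ is

$$2|m-m'|^{-3}+2(m+m')^{-3},$$

which is $M^{-3}$ up to powers of $L$. We apply van der Corput's test [16, Theorem 5.11]. It states that if $\nu\le|\phi'''|\le h\nu$ on an interval of length $N\ge1$, then $\sum e^{2\pi i\phi(n)}\ll h^{1/2}N\nu^{1/6}+N^{1/2}\nu^{-1/6}$. Thus

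$$Z_1\ll ML^C\bigl(M^{1/2}|\tau|^{1/6}+M|\tau|^{-1/6}\bigr)\ll M^{2-1/60}L^C .$$

The factor $Z_2$ is a Dirichlet polynomial of length $O(X)$ whose coefficients are bounded by the divisor function. The mean value theorem [17, Theorem 9.1],

$$\int_{-H}^H\Bigl|\sum_{n\le N}c_nn^{i\tau}\Bigr|^2d\tau\ll(H+N)\sum|c_n|^2,$$

gives $\int|\widehat W(\tau/T)Z_2|^2d\tau\ll M^4L^C$. Hence (11) is $O(M^{4-1/30}L^C)$. There are only $L^C$ cubes and intervals, so

$$\Bigl\langle\Bigl|\mu_X(f)-\int f\Bigr|\Bigr\rangle\ll L^{-5},$$

where the integral is taken with respect to Lebesgue and Haar measure.

This bound is summable along $X_k=e^{\sqrt k}$. We therefore get convergence along $X_k$ for almost every $\alpha$, simultaneously for a countable family of $f$ with dense linear span. The measures $\mu_X$ are positive, so approximation from above and below extends the class of $f$. For $X_k\le X\le X_{k+1}$, the measure $\mu_X$ differs from $\mu_{X_k}$ only by rescalings with factors tending to 1. Consequently

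$$\mu_X(f)\to\int f \tag{12}$$

*for all bounded, compactly supported, almost everywhere continuous $f$, both in $L^1(J)$ and for every $\alpha$ outside one null set.*

## 6. Level-spacing statistics

Each interval $(E_j,E_{j+1})$ contains exactly one pole $\lambda$ of $\Phi$. Up to $O(1)$, we may therefore count spacings by their poles $\lambda\le X$.

Let $\lambda$ be a regular level of weight $w>0$, and write $d=\lambda-\lambda'$. By (2) and (3),

$$\operatorname{Re}\Phi(\lambda+iD)=L+O(\ln L),\qquad\sigma\sum_{\lambda'}\frac{w'D}{d^2+D^2}=-\operatorname{Im}\Phi(\lambda+iD)=O(1). \tag{13}$$

For $|E-\lambda|\le r_0/2$, equation (2) gives

$$\Phi(E)=\operatorname{Re}\Phi(\lambda+iD)+\sigma\sum_{\lambda'}w'\left[\frac1{E-\lambda'}-\frac d{d^2+D^2}\right].$$

When $|d|>D$, the whole bracket is $O(D/(d^2+D^2))$. When $|d|\le D$, the same holds for its second term. By (13), these contributions total $O(1)$. By sparseness, the terms $1/(E-\lambda')$ with $r_0<|d|\le D$ give $O(1/r_0)$ on each of $O(\ln L)$ dyadic scales.

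What remains is $\lambda$ itself and at most one neighbour $\lambda'$. With $x=L(E-\lambda)/\sigma$, $t=L(\lambda'-\lambda)/\sigma$ and $\varepsilon=L^{-b/2}$, we obtain

$$\frac{\Phi(E)}L=1+O(\varepsilon)+\frac wx+\frac{w'}{x-t}. \tag{14}$$

If there is no neighbour we set $w'=0$. This is the usual two-level equation of an avoided crossing. Close pairs were used in a related way in [18], under hypotheses on the spectrum, to construct localized eigenfunctions.

If $w'=0$ or $t<0$, then (14) is positive for $0<x\le s$. The spacing around $\lambda$ is then not counted in $N(X,s)$.

Suppose that $w'>0$ and $t>0$. Since $w,w'\le4$, expression (14) is positive at $x=-10$. So the zero to the left of $\lambda$ lies in $-10<x<0$, and the zero to the right lies in $0<x<t$. Any zero in the range of (14) is an eigenvalue of

$$\begin{pmatrix}0&0\\0&t\end{pmatrix}-g\begin{pmatrix}w&\sqrt{ww'}\\ \sqrt{ww'}&w'\end{pmatrix}$$

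for some $g=1+O(\varepsilon)$. This matrix has one negative and one positive eigenvalue, and each moves by $O(\varepsilon)$ when $g$ is replaced by 1. For $g=1$ their distance is

$$\Gamma=\sqrt{(t+w-w')^2+4ww'}.$$

If either $\Gamma$ or the scaled spacing is bounded, both zeros lie in the range of (14), and

$$L(E_{j+1}-E_j)/\sigma=\Gamma+O(\varepsilon).$$

Let $P(s)$ count the ordered pairs of levels with $\lambda\le X$, $t>0$, $ww'>0$ and $\Gamma\le s$. We have shown that

$$P(s-C\varepsilon)-\mathcal E(X)-O(1)\le N(X,s)\le P(s+C\varepsilon)+\mathcal E(X)+O(1). \tag{15}$$

For given weights, the set of all real $t$ with $\Gamma\le s$ has length $2\sqrt{(s^2-4ww')_+}$. By the symmetry $(t,u,u')\mapsto(-t,u',u)$, the condition $t>0$ selects half of the total measure. So (12) with $\mathcal L=L$ gives $\sigma LP(s)/X\to F(s)$. As $F$ is continuous, (10) and (15) prove part (i).

By (10) and Fubini's theorem, for almost every $\alpha$,

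$$\int_e^\infty\frac{L^{1+b/2}\,\mathcal E(X)}{X}\,\frac{dX}{XL}<\infty .$$

Take for $\mathcal X_\alpha$ the set where $\mathcal E(X)>XL^{-1-b/2}$. Then (12) and (15) prove part (ii).

For part (iii), note that $-\arg\Phi$ is a bounded harmonic function in the upper half-plane. Its boundary value is $\pi$ between each zero and the next pole, and $0$ elsewhere. At $z=X+iX$ the term $U$ is exponentially small, so $|\arg\Phi|\ll1/L$ there. By Poisson's formula, the intervals from zeros to the next poles cover a length $O(X/L)$ below $2X$. This is the analogue for the rectangle of the bound of [6].

Fix $a>0$, and let $n(E)$ and $n_0(E)$ count the zeros and the poles in $(E,E+a]$. They differ by at most 1, and for $E\le X$ only on a set of length $O(X/L)$. Moreover,

$$\int_{-\infty}^{X-a}n^2\,dE\le\sum_{E_i\le X}\sum_j(a-|E_i-E_j|)_+\le\int_{-\infty}^Xn^2\,dE,$$

and likewise for the poles. For almost every $\alpha$, (12) with $\mathcal L=1$ evaluates the sum over the poles and shows that $\int^X n_0^2=O(X)$. Since $\int^X(n-n_0)^2=o(X)$, the sum over the zeros has the same asymptotics. Removing the diagonal terms gives

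$$\sum_{E_i\le X}\sum_{j\ne i}(a-|E_i-E_j|)_+\sim p^2a^2X/\sigma^2 .$$

Both sides are convex in $a$, so we may differentiate. Setting $a=\sigma s$ proves part (iii) and completes the proof of the Theorem.

We now evaluate (4). For every position, dominated convergence gives $F(s)\sim p^2s$ as $s\to\infty$ and $F(s)=o(s)$ as $s\to0$. Thus *the law joins the Poissonian one at large $s$ and shows repulsion at small $s$.*

At the centre, $w=4$ with probability $1/4$ and $w=0$ otherwise. The perturbed levels have mean spacing $4\sigma$, and $F(s)=\frac1{16}\sqrt{(s^2-64)_+}$. In the sense of (i) and (ii), the fraction of spacings not exceeding $S/\ln X$ mean spacings is therefore

$$\frac{\sqrt{(S^2-4)_+}+o(1)}{\ln X}. \tag{16}$$

The corresponding density vanishes for $S<2$ and has an inverse square root peak at $S=2$. More generally, if $\eta_1,\eta_2$ are reduced fractions with denominators $q_1,q_2$, then $F(s)=0$ exactly when $s\le8\sin^2(\pi/q_1)\sin^2(\pi/q_2)$.

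If $\eta_1$ and $\eta_2$ are both irrational, then $2\sqrt{ww'}=8Z$, where $Z$ is a product of four independent factors $|\sin\theta|$ with uniform $\theta$. Each factor has density $2/\pi$ at zero, so $\operatorname{Prob}(Z\le z)\sim(2/\pi)^4z\ln^3(1/z)/6$. Inserting this in (4) gives

$$F(s)\sim\frac{s^2\ln^3(1/s)}{12\pi^3},\qquad s\to0 .$$

## 7. Conclusions

We have found the exact law of the level repulsion that remains in the Šeba billiard at high energy. It lives on the scale $1/\ln X$ and is given by (4). The scattering length drops out. A central scatterer opens a hard gap of $2/\ln X$ mean spacings, whereas a generic one gives much weaker repulsion. On the scale of the mean spacing we have proved the Poissonian behaviour predicted in [4, 5] for the pair correlation.

The proof uses an average over $\alpha$, so it does not cover any prescribed side ratio. We have not removed the exceptional energies in (ii). The full exponential law for spacings of order one also remains open, as it does for the unperturbed rectangle.

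## Appendix

Here we prove the counting estimate used for (8). The notation is independent of the main text. For $x,z\in\mathbb R^3$ put

$$d_1(x)=x_2^2-x_3^2,\qquad d_2(x)=x_3^2-x_1^2,\qquad d_3(x)=x_1^2-x_2^2,$$

$$\mathcal D(x,z)=\sum_id_i(x)z_i^2=-\det(1,\ x_i^2,\ z_i^2)_{i=1}^3 .$$

Let $\Omega$ be the set of $x$ with $|x|\le\Lambda M$ and $|d_i(x)|\ge M^2/\Lambda$ for $i=1,2,3$.

**Proposition.** *There is an absolute constant $C$ such that, for $\Lambda,M\ge2$ and $\delta'\ge M^{-1/60}$, at most $\Lambda^C\delta'M^4$ pairs $m,n\in\mathbb Z^3\cap\Omega$ satisfy $|\mathcal D(m,n)|\le\delta'M^2$.*

The proof repeatedly passes from the lattice points in a small cell to their differences, a classical device in lattice point counting [19].

We write $A\preceq B$ if $|A|\le\Lambda^CB$ with an absolute $C$, and $A\approx B$ if $A\preceq B\preceq A$. We may assume that $M$ exceeds any fixed power of $\Lambda$, since otherwise the claim is trivial. Call $x\neq0$ *generic* if $|d_i(x)|\succeq|x|^2$ for all $i$. With $\mu=M^{1/60}$, our parameters are

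$$\delta=\mu^{-1},\qquad H_1=\mu^{41},\qquad H_2=\mu^{20},\qquad R=\mu^{33},\qquad\rho=\mu^9 .$$

**Preliminaries.** Define the cubic map $a(x)=(x_1d_1,x_2d_2,x_3d_3)$ and the function $t=d_3/d_2$. Direct expansion gives

$$a(x)\cdot x=0,\qquad\det\frac{\partial a}{\partial x}=-3d_1d_2d_3,\qquad t(m)-t(n)=\frac{\mathcal D(m,n)}{d_2(m)d_2(n)}, \tag{A1}$$

$$\mathcal D(p+h/2,\,p-h/2)=-2F_h(p),\qquad F_h(p)=a(p)\cdot h+\tfrac14a(h)\cdot p . \tag{A2}$$

In particular $\nabla t=-2a/d_2^2$. For generic $x$ it follows that

$$|a(x)|\approx|x|^3,\qquad|\nabla_x(a(x)\cdot h)|\succeq|x|^2|h| . \tag{A3}$$

We also use an elementary count. Let $\phi$ be a polynomial of degree at most three, and let $Y\ge1$. In any translate of $\mathbb Z^3$,

$$\#\{x:\ |x|\le Y,\ |\phi(x)|\le T,\ |\nabla\phi(x)|\ge G\}\ll Y^2(1+T/G). \tag{A4}$$

Indeed, at each such point some partial derivative has modulus at least $G/2$. On each lattice line in that direction, this condition and $|\phi|\le T$ define $O(1)$ intervals of length $O(T/G)$.

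**Reduction to nearby points.** Partition $\mathbb R$ into intervals $I$ of length $\delta/M^2$. Let $N_I$ count the $m\in\mathbb Z^3\cap\Omega$ with $t(m)\in I$. By (A1) and the Cauchy–Schwarz inequality, the number of pairs in the Proposition is $\preceq(\delta'/\delta)\sum N_I^2$.

Form cells by cutting $|m|$ into intervals of length $H_1$, and the sphere of directions into a grid of mesh $H_2/M$. Since $|\nabla t|\succeq1$ at generic unit vectors, the directions counted by $N_I$ lie within distance $\preceq M^{-2}$ of a conic $t=\text{const}$. They therefore occupy $\preceq M^2/(H_1H_2)=\delta M$ cells.

A second use of Cauchy–Schwarz gives $\sum N_I^2\preceq\delta M\mathcal N$, where $\mathcal N$ counts the pairs $m,n$ sharing both a cell and an interval $I$. It suffices to prove that

$$\mathcal N\preceq M^3 . \tag{A5}$$

For such a pair put $h=m-n$ and $p=(m+n)/2\in\mathbb Z^3+h/2$. Then $p$ is generic, and

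$$|p|\approx M,\qquad|h|\preceq H_1,\qquad|p\times h|\preceq MH_2,\qquad F_h(p)\preceq\delta M^2 . \tag{A6}$$

Let $C_1$ be a sufficiently large absolute constant. The value $h=0$ contributes $\preceq M^3$. By (A3) and (A4), each $h$ with $0<|h|\le\Lambda^{C_1}H_2$ contributes $\preceq M^2$. Together these give $\preceq H_2^3M^2=M^3$.

**The surface for a fixed $h$.** Now let $|h|\asymp K$, with $K$ dyadic and $\Lambda^{C_1}H_2\le K\preceq H_1$. Put

$$\theta=H_2/K,\qquad\Delta=\delta/K\succeq\mu^{-42}.$$

By (A6), $p$ makes an angle $\preceq\theta$ with one of the vectors $e=\pm h/|h|$. We treat the two signs separately. The vector $e$ is generic because $C_1$ is large.

Take an orthonormal frame $e,e_1,e_2$ with $e_2=a(e)/|a(e)|$. The cubic form $P(x)=a(x)\cdot e$ satisfies

$$P(e+\xi)=-a(e)\cdot\xi-Q(\xi)+P(\xi),\qquad Q(\xi)=\sum_id_i(e)\xi_i^2 .$$

In this frame the first row of the matrix of $Q$ is $(0,0,|a(e)|)$. Taking the determinant gives $|a(e)|^2Q(e_1)=-d_1d_2d_3(e)$, so $|Q(e_1)|\approx1$.

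By the implicit function theorem, the cone $P=0$ is generated near $e$ by a curve with frame coordinates

$$x(s)=(1,s,f(s)),\qquad f(0)=f'(0)=0,\qquad|f''|\approx1 .$$

This holds for $|s|\le\Lambda^{-C}$, with every derivative of $f$ of fixed order $\preceq1$, because $P$ has bounded coefficients and $|a(e)|\succeq1$.

Write $p=(r,rs,v)$ in the frame, so that $r\approx M$ and $s\preceq\theta$. Then

$$F_h(p)=\pm|h|\,(P(p)+cv),\qquad c=\tfrac14|h|^2|a(e)| .$$

For small $\zeta$, the solution $z$ of $P(1,s,z)+\zeta z=0$ near zero vanishes to second order at $s=0$. It thus has the form $f(s)+\zeta s^2f_1(s,\zeta)$, where $f_1$ and its first derivatives are $\preceq1$. Hence (A6) implies

$$v-rf(s)-\frac cr\,s^2f_1(s,c/r^2)\preceq\Delta . \tag{A7}$$

**Differences within a tile.** Cut the range of $r$ into intervals of length $R$, and that of $s$ into intervals of length $\rho/M\le\theta$. On each resulting tile, the last term on the left of (A7) varies by

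$$\preceq\frac{H_2^2R+KH_2\rho}{M^2}\preceq\mu^{-47}\preceq\Delta .$$

Replacing $f$ by its tangent line at any point of the $s$-interval changes $rf(s)$ by $\preceq\rho^2/M=\mu^{-42}\preceq\Delta$.

Let $y\in\mathbb Z^3$ be the difference of two solutions $p$ in one tile, with frame coordinates $(y_0,y_1,y_2)$. For *every* $s$ in the interval of the tile we then have

$$|y_0|\le R,\qquad y_1-sy_0\preceq\rho,\qquad\psi(s):=y_2-f(s)y_0-f'(s)(y_1-sy_0)\preceq\Delta . \tag{A8}$$

So for each such $s$, the number of solutions in the tile is at most the number of $y$ satisfying (A8).

Let $g(h,y)$ be the measure of the set of $s\preceq\theta$ for which (A8) holds. Averaging over $s$ and summing over the tiles bounds the number of $p$ by

$$\preceq\frac{M^2}{R\rho}\sum_yg(h,y)=\mu^{78}\sum_yg(h,y).$$

Since $M^3=\mu^{180}$, the estimate (A5) will follow from

$$\sum_{h,y}g(h,y)\preceq\mu^{102}. \tag{A9}$$

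The terms with $y=0$ give $\preceq\sum_KK^3\theta\preceq H_1^2H_2=\mu^{102}$.

Let $|y|\asymp Y$, with $Y$ dyadic and $1\le Y\preceq R$, and put $\omega_0=(\Delta Y)^{1/2}$. Divide the values of $s$ satisfying (A8) into classes labelled by $\omega=2^i\omega_0\preceq\min(\rho,Y)$. The lowest class is $|y_1-sy_0|\le\omega_0$, and the others are $\omega/2<|y_1-sy_0|\le\omega$.

*Each class has measure $\preceq\Delta/\omega$.* If the lowest class is nonempty, then $|y_0|\succeq Y$, and its measure is $\preceq\omega_0/Y=\Delta/\omega_0$. Each other class lies in at most two intervals on which

$$|\psi'(s)|=|f''(s)(y_1-sy_0)|\succeq\omega .$$

If the class $\omega$ contains a value $s$, then

$$y=y_0\,x(s)+(y_1-sy_0)\,x'(s)+\psi(s)\,e_2 .$$

Since $P(x(s))=0$ and $\nabla P(x(s))\cdot x'(s)=0$, we get $P(y)\preceq Y\omega^2+Y^2\Delta\preceq Y\omega^2$. The same decomposition gives $|y\times e|\preceq\theta Y+\omega$. Therefore

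$$|y\times h|\preceq YB,\qquad a(y)\cdot h\preceq Y^3W,\qquad\text{where }\ B=H_2+\frac{K\omega}Y,\quad W=\frac{K\omega^2}{Y^2}. \tag{A10}$$

**Counting the pairs $(y,h)$.** Put $W_0=Y^{-2/3}$. We claim that the number of pairs for which the class $\omega$ is nonempty is

$$\preceq Y^3KB\,(W+W_0). \tag{A11}$$

If $\omega/Y\ge\Lambda^{-C_1}$, the right side is $\succeq Y^3K^3$ and the claim is trivial. Otherwise $y$ makes a small angle with $\pm e$, so it is generic.

For fixed generic $y$, (A10) confines $h$ to a box with sides $\preceq K$, $\preceq B$ and $\preceq W$. The first side lies along $y$ and the third along $a(y)$. Since $Y^{1/3}\le H_2$, this box is covered by $\preceq KB(W+W_0)$ parallel boxes of size $Y^{1/3}\times Y^{1/3}\times W_0$.

Taking differences, each small box contains at most $n(y)$ lattice points, where

$$n(y)=\#\{h'\in\mathbb Z^3:\ |h'|\le2Y^{1/3},\ \ a(y)\cdot h'\preceq Y^3W_0\}.$$

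We sum over generic $y$, applying (A3) and (A4) for each $h'\ne0$:

$$\sum_yn(y)\preceq Y^3+\sum_{0<|h'|\le2Y^{1/3}}Y^2\Bigl(1+\frac{YW_0}{|h'|}\Bigr)\preceq Y^3 .$$

This proves (A11).

**Summation.** Multiply (A11) by $\Delta/\omega$ and use $\omega\ge(\delta Y/K)^{1/2}$. The contribution of given $K,Y,\omega$ to (A9) is

$$\preceq\ \delta H_2K\omega Y+\delta K^2\omega^2+\delta^{1/2}H_2K^{1/2}Y^{11/6}+\delta KY^{4/3}.$$

The first term sums geometrically over the dyadic parameters, to $\preceq\delta H_2H_1\rho R=\mu^{102}$. The other three terms are $\preceq\mu^{99}$, $\preceq\mu^{100.5}$ and $\preceq\mu^{84}$, and there are only $O(\ln^3M)$ triples $(K,Y,\omega)$. This proves (A9), hence (A5) and the Proposition. ∎
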